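\documentclass[10pt,fleqn]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ex}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vtt}{\vartheta}
\newcommand{\kpg}{\kappa_g}
\newcommand{\EV}{{\sf E}\,}
\newcommand{\Var}{{\sf var}\,}
\newcommand{\Pkk}{{\sf P}_{\kappa,2\kappa}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[Batchelor--Howells--Townsend spectrum]
{The Batchelor--Howells--Townsend spectrum:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Where diffusion dominates, a passive tracer obeying
$\partial_t\theta+u\cdot\nabla\theta=\Delta\theta+g$ is expected to follow
the Batchelor--Howells--Townsend law $|\theta_k|^2\propto|k|^{-4}|u_k|^2$.
Jolly and Wirosoetisno established a probabilistic form of this law for small
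two-dimensional velocities with random phases, both static and time-dependent.
We give a short proof of their result, based on one convolution inequality and
one count of coinciding terms. The estimates need no smallness of $u$.
The count gives the variance of the spectrum exactly to leading order, and
shows that the constant in the original variance bound must in general be
doubled.
\end{abstract}

\maketitle

\section{Introduction and Setup}\label{s:intro}

A tracer $\theta(x,t)$ of unit diffusivity, stirred by a given incompressible
velocity $u(x,t)$ and fed by a source $g(x)$, obeys
\begin{equation}\label{q:pde}
  \partial_t\theta+u\cdot\nabla\theta=\Delta\theta+g .
\end{equation}
Its spectrum at a given scale depends on whether stirring or diffusion is the
stronger there. For the first regime, see
\cite{obukhov,corrsin,batchelor} for the classical predictions and
\cite{bbp,liss} for rigorous results. For the second, Batchelor, Howells and
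Townsend \cite{bht} (BHT) balanced diffusion against the stirring of the
large-scale tracer gradient and arrived at
$|\theta_k|^2\propto|k|^{-4}|u_k|^2$.

Jolly and Wirosoetisno \cite{jw} turned this into a theorem for a small
two-dimensional velocity with random phases. They solve \eqref{q:pde} by
iteration, compute the mean and bound the variance of the spectrum of the first
correction, and bound the sum of the later ones. The variance is handled by
going through sixteen sign patterns, and the later corrections by dividing
wavenumber space into four regions. They treat three dimensions on a similar
plan in \cite{jw3d}. In \cite{jwlarge} they use dyadic energy estimates and
$L^\infty$ bounds for Riesz-type operators to reach large static velocities,
with steeper spectra ($\beta<-3$ in the notation below).

Here we reprove the two theorems of \cite{jw}, keeping their decomposition of
$\theta$, from two observations. First, each fluctuating term in the spectrum
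of the first correction occurs exactly four times, apart from simple
exceptions. This gives the variance. Second, the operator
$\Delta^{-1}(u\cdot\nabla)$ improves the decay of Fourier coefficients by a
fixed power, up to the BHT rate. Finitely many steps therefore lead from the
energy inequality to the remainder bound, and there is no iteration whose
convergence has to be proved. Time dependence only replaces each random phase
factor by a time average of itself.

The tools are standard. Pairing of indices is the usual way to find the
variance of a quadratic form in independent variables. Weighted suprema of
Fourier coefficients were used for the Navier--Stokes equations by Le~Jan and
Sznitman \cite{ls}, and together with energy bounds by Mattingly and Sinai
\cite{ms}. A finite bootstrap for the tracer, in dyadic $L^2$ form, appears in
\cite[\S2]{jwlarge}.

We refer throughout to the arXiv version of \cite{jw}, two of whose formulas
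cannot be proved as printed. The constant in the variance bound is too small,
by a factor of up to two; we give a counterexample and the exact constant.
The last term of the time-dependent expansion has an exponent misprinted by one.
All other assertions of the two theorems follow as stated from those below.

\medskip\hbox to\hsize{\qquad\hrulefill\qquad}\medskip

Functions are real, have zero mean and are periodic on $[0,2\pi]^2$.
We write $f=\sum_kf_k\ex^{\im k\cdot x}$ and normalise the measure so that
$|f|_{L^2}^2=\sum_k|f_k|^2$. All wavevectors lie in
$\mathbb{Z}^2\setminus\{0\}$, and $k\wedge j:=k_xj_y-k_yj_x$. The operator
$\Pkk$ projects on the modes in
\[
  A:=\{k:\kappa\le|k|<2\kappa\}.
\]

The velocity is $u=\nabla^\perp\psi=(-\partial_y\psi,\partial_x\psi)$, and
\begin{equation}\label{q:model}
  \psi_k=U|k|^\beta z_k,\qquad g_k=-|k|^2\gamma_kw_k,\qquad
  z_k=\ex^{\im\phi_k},\qquad w_k=\ex^{\im\xi_k},
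\end{equation}
with $U>0$ and $\beta<-2$. The real amplitudes $\gamma_k$ depend only on $|k|$,
vanish for $|k|\ge\kpg$, and are not all zero; in particular $\kpg>1$.
The phases $\phi_k$, $\xi_k$ are uniform on the circle, and independent except
that $\phi_{-k}=-\phi_k$ and $\xi_{-k}=-\xi_k$. Means and variances are over
both families. We put $\theta^0:=-\Delta^{-1}g$, so that
$\theta^0_k=-\gamma_kw_k$.

The source enters the results through
\[
  \G_0:=\sum_j|j|^2\gamma_j^2=|\nabla^{-1}g|_{L^2}^2,\qquad
  \G_1:=2\G_0^2,\qquad
  \G_2:=\sum_j|j|^4\gamma_j^4,
\]
where $\nabla^{-1}g:=\nabla\Delta^{-1}g$. Since $\gamma_j$ is unchanged by
a quarter turn of $j$,
\begin{equation}\label{q:iso}
  \sum_j\gamma_j^2(k\wedge j)^2=\tfrac12\G_0|k|^2
  \qquad\text{and}\qquad \G_2\le\tfrac14\G_0^2 .
\end{equation}
In \cite{jw}, $\G_1$ arises as $4/\pi$ times the integral over $|k|=1$ of the
square of the sum in \eqref{q:iso}, so it agrees with ours.
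The constants $c$ and those implied by $O(\cdot)$ depend only on $\beta$, and
in \S\ref{s:time} also on the correlation function $\Phi$.

\section{Static Velocity}\label{s:static}

When the phases do not depend on time, the problem is
\begin{equation}\label{q:static}
  -\Delta\theta+u\cdot\nabla\theta=g .
\end{equation}
The left-hand side is $-\nabla\cdot(\nabla\theta+\psi\nabla^\perp\theta)$, and
$|\psi|\le U\sum_k|k|^\beta<\infty$. The associated bilinear form is thus
bounded on $H^1$ and equals $|\nabla\theta|_{L^2}^2$ on the diagonal.
By the Lax--Milgram lemma, \eqref{q:static} has a unique solution in $H^1$
for every $U$. From
$|\theta|_{L^2}^2\le|\nabla\theta|_{L^2}^2=(g,\theta)$ we get
\begin{equation}\label{q:energy}
  |\theta|_{L^2}\le|g|_{L^2}.
\end{equation}
In Fourier variables \eqref{q:static} is $\theta=\theta^0+B\theta$, where
\begin{equation}\label{q:B}
  (Bf)_k:=|k|^{-2}\sum_{j+m=k}(k\wedge j)\,\psi_mf_j .
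\end{equation}
Substituting this equation into itself gives the decomposition of \cite{jw},
\begin{equation}\label{q:split}
  \theta=-\Delta^{-1}g+\vtt+\delta\theta,\qquad
  \vtt:=B\theta^0,\qquad \delta\theta:=B^2\theta .
\end{equation}

\begin{theorem}\label{t:static}
Let $u$ and $g$ be given by \eqref{q:model} with $\beta<-2$ and any $U>0$, and
decompose the solution of \eqref{q:static} as in \eqref{q:split}.
For $\kappa\ge4\kpg$ and $\rho:=\kpg/\kappa$,
\begin{align}
  &\EV|\Pkk\vtt|_{L^2}^2
   =\pi\G_0\,\frac{4^\beta-1}{2\beta}\,U^2\kappa^{2\beta}\,
    \bigl(1+O(\rho)\bigr),\label{q:mean}\\
  &\Var|\Pkk\vtt|_{L^2}^2
   =\pi\bigl(\G_1-\tfrac92\G_2\bigr)\frac{4^{2\beta-1}-1}{4\beta-2}\,
    U^4\kappa^{4\beta-2}\,\bigl(1+O(\rho)\bigr).\label{q:var}
\end{align}
There is an exponent $\nu=\nu(\beta)$ such that, for all values of the phases
and all $\kappa>0$,
\begin{equation}\label{q:rem}
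  |\Pkk\delta\theta|_{L^2}^2
  \le c\,(1+U)^{\nu}\kpg^{2|\beta|}\,|\nabla^{-1}g|_{L^2}^2\,U^4\kappa^{2\beta}.
\end{equation}
\end{theorem}

Let us compare this with \cite[Theorem~1]{jw}. The mean is the same.
The convergence criterion there requires $|u|_{L^\infty}$ to be below an
absolute constant. This bounds $U$, because $U\le|u|_{L^2}\le|u|_{L^\infty}$.
Hence \eqref{q:rem} implies the remainder bound
$c_0(\beta,\kpg)|\nabla^{-1}g|_{L^\infty}^2U^3\kappa^{2\beta}$ stated there,
with a factor $U$ to spare.

The variance is bounded in \cite{jw} by \eqref{q:var} with $\frac12\G_1$ in
place of $\G_1-\frac92\G_2$. That bound is therefore true exactly when
$\G_1\le9\G_2$. If $|j|\gamma_j$ takes the same value on $M$ modes and vanishes
on the rest, then
\[
  \G_1-\tfrac92\G_2=\Bigl(1-\frac9{4M}\Bigr)\G_1 .
\]
The eight modes with $|j|^2=5$ give $\frac{23}{32}\G_1>\frac12\G_1$, a
counterexample. The bound with $\G_1$ holds for every source, and letting
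$M\to\infty$ shows that no smaller multiple of $\G_1$ does.

The conclusion drawn in \cite{jw} is unaffected. By Chebyshev's inequality,
$|\Pkk\vtt|_{L^2}^2$ divided by its mean tends to $1$ in probability as
$\kappa\to\infty$, and the mean scales as $\kappa^{-4}|\Pkk u|_{L^2}^2$.
The remainder is negligible in comparison as $U\to0$, uniformly in large
$\kappa$. For large $U$ it still has the BHT scaling as an upper bound, but we
do not claim that it is small; see \cite{jwlarge} for that question.

\begin{proof}
In Lemma~\ref{t:moments} below, replace the sums over $A$ by integrals using
\eqref{q:lattice}. As $\sin^4$ has integral $3\pi/4$ over a period, the
angular factors are $\pi\G_0$ for the mean and
$2\pi\G_0^2-\frac92\pi\G_2$ for the variance. The latter is at least
$\frac78\pi\G_0^2$ by \eqref{q:iso}, so the errors are of relative size
$O(\rho)$. This gives \eqref{q:mean} and \eqref{q:var}.
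For \eqref{q:rem}, square the bound of Lemma~\ref{t:rem} and sum over the
$O(\kappa^2)$ points of $A$.
\end{proof}

\begin{lemma}\label{t:moments}
Let $\kappa\ge4\kpg$, $X:=|\Pkk\vtt|_{L^2}^2$ and
$H:=U^2\G_0\kappa^{2\beta-2}$. Then
\begin{align*}
  &\EV X=\tfrac12U^2\G_0\sum_{k\in A}|k|^{2\beta-2}+O(\rho\kappa^2H),\\
  &\Var X=U^4\sum_{k\in A}|k|^{4\beta-8}
     \Bigl[\G_0^2|k|^4-6\sum_j\gamma_j^4(k\wedge j)^4\Bigr]
     +O(\rho\kappa^2H^2).
\end{align*}
\end{lemma}

\begin{proof}
In this proof $i$ and $j$ denote source modes, $|i|,|j|<\kpg$.
By \eqref{q:B},
\begin{equation}\label{q:vtt}
  \vtt_k=-\sum_{j+m=k}a_j(m)\,w_jz_m,\qquad
  a_j(m):=U\gamma_j\frac{(m\wedge j)\,|m|^\beta}{|m+j|^2}.
\end{equation}
Put $b_j(k):=U\gamma_j(k\wedge j)|k|^{\beta-2}$ and
$h_j:=U|j||\gamma_j|\kappa^{\beta-1}$, so that $\sum_jh_j^2=H$.
For $k\in A$ we have $|b_j(k)|\le h_j$ and, by the mean value theorem,
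\begin{equation}\label{q:freeze}
  a_j(m)=b_j(k)+O(\rho h_j)\qquad\text{whenever }|m-k|<\kpg .
\end{equation}
The $z_m$ are orthonormal, so
$\EV|\vtt_k|^2=\sum_ja_j(k-j)^2=\sum_jb_j(k)^2+O(\rho H)$.
By \eqref{q:iso}, $\sum_jb_j(k)^2=\frac12U^2\G_0|k|^{2\beta-2}$, and the
formula for the mean follows.

For the variance, write
\begin{equation}\label{q:X}
  X=\sum_{k\in A}\vtt_k\vtt_{-k}=\sum_\sigma C_\sigma T_\sigma,\qquad
  C_\sigma:=a_i(m)a_j(n),\qquad T_\sigma:=w_iw_jz_mz_n .
\end{equation}
Here $\sigma=(i,j,m,n)$ runs over the quadruples with $i+j+m+n=0$ and
$k:=i+m\in A$. If $i+j=0$, then $T_\sigma=1$, and we discard these terms.

For each remaining term, $\xi_i+\xi_j+\phi_m+\phi_n$ is a non-zero integer
combination of independent uniform phases, and it determines the unordered
pairs $\{i,j\}$ and $\{m,n\}$. Hence $\EV T_\sigma=0$ and
\begin{equation}\label{q:orth}
  \EV T_\sigma\overline{T_{\sigma'}}=
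  \begin{cases}
    1&\text{if }\{i,j\}=\{i',j'\}\text{ and }\{m,n\}=\{m',n'\},\\
    0&\text{otherwise.}
  \end{cases}
\end{equation}
In the first case we call $\sigma'$ a partner of $\sigma$. Thus $\Var X$ is the
sum of $C_\sigma C_{\sigma'}$ over all $\sigma$ and all their partners.

The partners of $\sigma$ are obtained by exchanging $i$ with $j$, or $m$ with
$n$, or both, or neither. Now $m$ is within $\kpg$ of $k$ and $n$ is within
$\kpg$ of $-k$. In particular $m\ne n$, so the exchanges produce
$4-2\delta_{ij}$ distinct quadruples. They replace $k$ by $\pm k$ or
$\pm(k-i+j)$. All of them therefore occur in \eqref{q:X}, unless $k$ is one of
the $O(\rho\kappa^2)$ points within $2\kpg$ of the boundary of the annulus.
A partner has coefficient $a_i(m)a_j(n)$ or $a_i(n)a_j(m)$. By
\eqref{q:freeze} at $\pm k$ and the oddness of $b_j$, both equal
$-b_i(k)b_j(k)+O(\rho h_ih_j)$. Consequently
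\[
  \Var X=\sum_{k\in A}\;\sum_{i+j\ne0}(4-2\delta_{ij})\,b_i(k)^2b_j(k)^2
   +O(\rho\kappa^2H^2).
\]
Since $b_{-j}^2=b_j^2$, the inner sum is
$4\bigl(\sum_jb_j^2\bigr)^2-6\sum_jb_j^4$, which is the formula claimed.
\end{proof}

The remainder is estimated without any use of randomness. Fix an integer $N$
so large that $\eps:=|\beta|/N$ satisfies $\eps\le1$ and $\beta+\eps<-2$.

\begin{lemma}\label{t:rem}
With $K:=\kpg^{|\beta|}\G_0^{1/2}$, we have for every $k$
\[
  |\delta\theta_k|\le(cU)^2(1+cU)^{N+1}K\,|k|^{\beta-1}.
\]
\end{lemma}

\begin{proof}
Let $\|f\|_r:=\sup_k|k|^{1+r}|f_k|$, which is non-decreasing in $r$.
We claim that
\begin{equation}\label{q:gain}
  \|Bf\|_0\le cU|f|_{L^2},\qquad
  \|Bf\|_r\le cU\|f\|_{r-\eps}\quad\text{for }0\le r\le|\beta| .
\end{equation}
For $j+m=k$, let $p$ be the smaller and $q$ the larger of $|j|$ and $|m|$.
Then $q\ge|k|/2$ and $|k\wedge j|=|k\wedge m|\le|k|p$, so
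\begin{equation}\label{q:conv}
  |k|\,|(Bf)_k|\le U\sum_{j+m=k}p\,|m|^\beta|f_j| .
\end{equation}
The first claim follows from $p\le|m|$ and Cauchy--Schwarz, since
$\sum_m|m|^{2\beta+2}<\infty$. For the second, insert
$|f_j|\le\|f\|_{r-\eps}|j|^{\eps-1-r}$. We have
$|j|^{\eps-1}\le p^{\eps-1}$, $|m|^{\beta+r}\le p^{\beta+r}$ and $|j||m|=pq$,
whence
\[
  p\,|m|^\beta|j|^{\eps-1-r}\le p^{\beta+\eps}q^{-r}
  \le(2/|k|)^{r}\bigl(|j|^{\beta+\eps}+|m|^{\beta+\eps}\bigr).
\]
As $\beta+\eps<-2$, the sum over $j+m=k$ is at most $c|k|^{-r}$.
This proves \eqref{q:gain}.

Now $\|\theta^0\|_{|\beta|}\le K$, and
$|\theta|_{L^2}\le\kpg\G_0^{1/2}\le K$ by \eqref{q:energy}.
Applying \eqref{q:gain} to $\theta=\theta^0+B\theta$ gives
\[
  \|\theta\|_0\le K+cUK,\qquad
  \|\theta\|_{n\eps}\le K+cU\|\theta\|_{(n-1)\eps}\quad(n=1,\dots,N).
\]
Hence $\|\theta\|_{|\beta|}\le(1+cU)^{N+1}K$. Two more applications of
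\eqref{q:gain} give
$\|B^2\theta\|_{|\beta|}\le(cU)^2\|\theta\|_{|\beta|}$, which is the lemma.
\end{proof}

\section{Time-dependent Velocity}\label{s:time}

Now let the $\phi_k(t)$ in \eqref{q:model} be measurable stationary processes
with uniform marginals. They are independent of the $\xi_j$, and of one another
except that $\phi_{-k}=-\phi_k$. By stationarity we may take them to be defined
for all real $t$. As in \cite{jw}, we assume
\begin{equation}\label{q:corr}
  \EV z_m(s)\overline{z_n(s')}=\delta_{mn}\Phi(\chi_m|s-s'|),\qquad
  \lim_{|m|\to\infty}\chi_m|m|^{-2}=0,
\end{equation}
where $\chi_m>0$, $\Phi\in C^2([0,\infty);[-1,1])$ and $\Phi(0)=1$.
It follows that $0\le1-\Phi(s)\le cs$ for all $s\ge0$.
We also keep the initial condition $\theta(0)=\theta^0$ of \cite{jw}.

The bilinear form of \S\ref{s:static} is now measurable in $t$, and is bounded
and coercive on $H^1$ uniformly in $t$. For such a form, with source and
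initial value in $L^2$, Lions' theorem \cite[Theorem~10.9]{brezis} gives on each
$[0,T]$ a unique solution $\theta\in C_tL^2\cap L^2_tH^1$ with
$\partial_t\theta\in L^2_tH^{-1}$. Testing \eqref{q:pde} with $\theta$ yields
$\frac{\mathrm d}{\mathrm dt}|\theta|_{L^2}^2+|\theta|_{L^2}^2\le|g|_{L^2}^2$.
Since $|\theta^0|_{L^2}\le|g|_{L^2}$, the bound \eqref{q:energy} holds for all
$t\ge0$. Again $\theta=\theta^0+B\theta$, now with
\begin{equation}\label{q:Bt}
  (Bf)_k(t):=\int_0^t\ex^{-|k|^2(t-s)}
     \sum_{j+m=k}(k\wedge j)\,\psi_m(s)f_j(s)\dd s,
\end{equation}
and we define $\vtt$ and $\delta\theta$ by \eqref{q:split}.

\begin{theorem}\label{t:time}
Let $u$ and $g$ be given by \eqref{q:model} and \eqref{q:corr}, with
$\beta<-2$ and any $U>0$. For every $k$, whether or not one averages over $\xi$,
\begin{equation}\label{q:mode}
  \lim_{t\to\infty}\EV|\vtt_k(t)|^2
  =U^2\sum_{j\ne k}\gamma_j^2\,\frac{(k\wedge j)^2|k-j|^{2\beta}}{|k|^4}\,
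    R\Bigl(\frac{\chi_{k-j}}{|k|^2}\Bigr),
\end{equation}
where $R(\lambda):=\int_0^\infty\ex^{-s}\Phi(\lambda s)\dd s$. Moreover,
\begin{equation}\label{q:R}
  R(\lambda)=1+\lambda\Phi'(0)+\dots+\lambda^{n-1}\Phi^{(n-1)}(0)
   +\lambda^{n-1}\int_0^\infty\ex^{-s/\lambda}\Phi^{(n)}(s)\dd s
\end{equation}
whenever $\Phi\in C^n$ and the last integral converges absolutely.
The mean and variance of $|\Pkk\vtt(t)|_{L^2}^2$ have limits as $t\to\infty$.
For large $\kappa$ these are given by \eqref{q:mean} and \eqref{q:var} with
\begin{equation}\label{q:rho}
  \rho:=\frac{\kpg}{\kappa}
     +\max_{\kappa/2\le|m|\le3\kappa}\frac{\chi_m}{\kappa^2},
\end{equation}
which tends to $0$ as $\kappa\to\infty$.
The bound \eqref{q:rem} holds for all $t\ge0$.
\end{theorem}

The comparison with \cite[Theorem~4]{jw} is as in the static case, and the
error \eqref{q:rho} has the order asserted there. The one further difference is
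that the last term of \eqref{q:R} is printed there with $\lambda^n$; the
computation for $n=2$ in the proof in \cite{jw} agrees with \eqref{q:R}.

\begin{proof}
Since $\int_0^t\ex^{-|k|^2(t-s)}\dd s\le|k|^{-2}$, inequality \eqref{q:conv}
holds for \eqref{q:Bt} with the supremum over time of its right-hand side.
The proof of Lemma~\ref{t:rem} uses only \eqref{q:conv} and \eqref{q:energy}.
It therefore applies with a supremum over $t\ge0$ included in each norm, and
\eqref{q:rem} follows.

To pass to the limit $t\to\infty$, let $\tilde\vtt_k(t)$ be given by
\eqref{q:vtt} with $z_m$ replaced by the average
\[
  Z^k_m(t):=|k|^2\int_0^\infty\ex^{-|k|^2s}z_m(t-s)\dd s .
\]
The $\tilde\vtt_k$ are bounded and jointly stationary, and
$\vtt_k(t)=\tilde\vtt_k(t)-\ex^{-|k|^2t}\tilde\vtt_k(0)$.
So the limits in the theorem exist and are the corresponding moments of
$\tilde\vtt(0)$. We now set $t=0$ and omit it.

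Each $Z^k_m$ has mean zero and modulus at most $1$, and depends only on the
process $\phi_m$. If $S$ and $S'$ are independent exponential variables of
mean $1$, then \eqref{q:corr} gives
\begin{equation}\label{q:cov}
  \EV Z^k_m\overline{Z^l_n}
  =\delta_{mn}\,\EV\Phi\bigl(\chi_m\bigl|\,|k|^{-2}S-|l|^{-2}S'\bigr|\bigr).
\end{equation}
The variable $|S-S'|$ is also exponential of mean $1$, so
$\EV|Z^k_m|^2=R(\chi_m/|k|^2)$. This proves \eqref{q:mode}.
For \eqref{q:R}, insert Taylor's formula with integral remainder in
$R(\lambda)=\lambda^{-1}\int_0^\infty\ex^{-x/\lambda}\Phi(x)\dd x$ and apply
Fubini's theorem.

It remains to check Lemma~\ref{t:moments} for $\tilde\vtt$.
For $k,l\in A$ and $\kappa/2\le|m|\le3\kappa$, the bound $0\le1-\Phi(s)\le cs$
shows that \eqref{q:cov} equals $\delta_{mn}(1+O(\rho))$. This settles the mean.
For the variance, we have \eqref{q:X} with $T_\sigma=w_iw_jZ^k_mZ^k_n$.

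Consider first two terms with $i+j\ne0$ and $i'+j'\ne0$, so that $m\ne\pm n$
and $m'\ne\pm n'$. Unless $m',n'$ are $\pm m,\pm n$ in some order, one factor
of $Z^k_mZ^k_n\overline{Z^{k'}_{m'}}\,\overline{Z^{k'}_{n'}}$ is independent of
the other three, and the expectation is zero. If they are, the expectation is a
product of two factors \eqref{q:cov}. Hence \eqref{q:orth} holds with
$1+O(\rho)$ in place of $1$, and the count of partners gives the same result
as before.

The terms with $i+j=0$ are no longer constant. Averaging over $\xi$ shows that
they are uncorrelated with the others, which still have mean zero. Their sum is
$\sum_mY_m$, where
\[
  Y_m:=\sum_{j\,:\,j+m\in A}a_j(m)^2\,|Z^{j+m}_m|^2 .
\]
Each $|Z|^2$ here lies in $[0,1]$, so $\Var|Z|^2\le1-\EV|Z|^2=O(\rho)$.
By Minkowski's inequality, $\Var Y_m=O(\rho H^2)$. Only $O(\kappa^2)$ of the
$Y_m$ are non-zero, and $Y_m$ is independent of $Y_n$ unless $n=\pm m$.
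These terms thus add $O(\rho\kappa^2H^2)$ to the variance, which is within the
error of Lemma~\ref{t:moments}. The lemma yields \eqref{q:mean} and
\eqref{q:var} as in \S\ref{s:static}.
\end{proof}

\section*{Appendix: Lattice Sums}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Let $F(x)=|x|^df(\arg x)$ with $d\ne-2$ and $f$ a $2\pi$-periodic $C^1$
function. For $\kappa\ge4$,
\begin{equation}\label{q:lattice}
  \sum_{k\in A}F(k)
  =\frac{2^{d+2}-1}{d+2}\,\kappa^{d+2}\int_0^{2\pi}f(\varpi)\dd\varpi
   +O(\kappa^{d+1}),
\end{equation}
with a constant depending only on $d$ and $\|f\|_{C^1}$. Indeed, the main term
is the integral of $F$ over the annulus $\kappa\le|x|<2\kappa$. On each of the
$O(\kappa^2)$ unit squares centred at points of $A$, the function $F$ varies by
$O(\kappa^{d-1})$. The union of these squares differs from the annulus by a set
of area $O(\kappa)$, on which $F=O(\kappa^d)$. Comparing areas in the same way
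shows that $O(\kpg\kappa)$ lattice points lie within $2\kpg$ of the boundary of
the annulus, as used in Lemma~\ref{t:moments}.

\end{document}
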